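\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\sP}{\mathscr P}
\newcommand{\sD}{\mathscr D}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Capp}{Cap}

\title{Superharmonic Capelli eigenvalues from the Vandermonde identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
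Let $V$ be an orthosymplectic superspace whose polynomial algebra is not
semisimple over $\mathfrak{gosp}(V)$. Sahi, Salmasian and Serganova expressed
the eigenvalues of the Capelli operators on $V$ through Knop--Sahi polynomials,
and derived the hardest of their formulas from Dougall's ${}_5F_4$ summation.
We give a short proof of all of these formulas, both on $V$ and in the Deligne
category $\Rep(O_t)$. It uses the $\mathfrak{sl}_2$ relations and the
Vandermonde identity. It needs neither the composition series of the modules
involved nor Dougall's theorem. Along the way we expand a two-variable
Knop--Sahi polynomial in those with any other value of the parameter, with
coefficients given by products.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $V$ be a complex superspace of dimension $(2m|2n)$ carrying a
non-degenerate even supersymmetric form. We suppose that $n\ge m\ge1$ and put
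$k:=n-m$. Write $\sP^d$ for the superpolynomials of degree $d$ on $V$, and
$\sD^d$ for the homogeneous constant-coefficient operators of order $d$. Three
operators act on $\sP:=\bigoplus_d\sP^d$: the degree operator $E$,
multiplication $\Theta$ by half the quadratic form, and half the Laplacian,
$\Delta$. Together with the Casimir operator $C$ of $\mathfrak{osp}(V)$, they
satisfy the standard relations (see \cite{Cou})
\begin{equation}\label{eq:sl2}
\begin{gathered}
[E,\Theta]=2\Theta,\qquad [E,\Delta]=-2\Delta,\qquad [\Delta,\Theta]=E-k,\\
C=E(E-2k-2)-4\Theta\Delta .
\end{gathered}
\end{equation}

A multiplicity-free action has a distinguished basis of invariant differential
operators, the Capelli operators, and in many cases their eigenvalues are
values of interpolation polynomials \cite{Sahi,KS}. For
$\mathfrak{gosp}(V)=\mathfrak{osp}(V)\oplus\C$ acting semisimply on $\sP$, this
was established in \cite{SSS20,Lep}. Under our hypothesis on $m$ and $n$ the
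action is not semisimple \cite{Cou,LS}. That case was solved by Sahi, Salmasian
and Serganova \cite{SSS}, and our purpose is to simplify their proof.

We first recall the polynomials that occur. We write
$a^{\ul j}:=a(a-1)\cdots(a-j+1)$ and $a^{\ol j}:=a(a+1)\cdots(a+j-1)$, and we
put $\binom aj:=0$ for $j<0$. The only summation formula in this paper is
Vandermonde's,
\begin{equation}\label{eq:V}
\binom{a+b}{r}=\sum_{j}\binom aj\binom b{r-j}.
\end{equation}
Let $\cI$ be the set of partitions $\la=(\la_1,\la_2)$ with at most two parts.
Put $|\la|:=\la_1+\la_2$ and $\cI(d):=\{\la\in\cI:|\la|\le d\}$. For
$\la\in\cI$ and $N:=\la_1-\la_2$, the Knop--Sahi polynomial with parameter
$\kappa$ is
\begin{equation}\label{eq:P}
P_\la^\kappa(x,y):=\sum_{i+j\le N}
\frac{N!\,(\kappa+1)^{\ul{N-i}}\,(\kappa+1)^{\ul{N-j}}}
{i!\,j!\,(N-i-j)!\,(\kappa+1)^{\ul N}}\;
x^{\ul{\la_2+i}}\,y^{\ul{\la_2+j}} .
\end{equation}
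It is symmetric, of degree $|\la|$. We also set
\begin{gather*}
H_\la(\kappa):=N!\,\la_2!\,(\la_1-1-\kappa)^{\ul{\la_2}},\qquad
F_\la^\kappa:=P_\la^\kappa/H_\la(\kappa),\\
c_\la(\kappa):=N(N-2\kappa-2),\qquad
\la^\kappa:=(\la_1-\kappa-1,\la_2)\in\C^2 .
\end{gather*}
Limits in $\kappa$ are taken coefficientwise, and $P^k_\la$ means
$\lim_{\kappa\to k}P_\la^\kappa$.

\begin{dfn}
A partition $\la\in\cI$ is \emph{quasiregular} if $\la_1-\la_2\le k<\la_1$,
\emph{singular} if $k+2\le\la_1-\la_2\le 2k+2$, and \emph{regular} otherwise.
We put $\la^\dagger:=(\la_2+k+1,\la_1-k-1)$.
\end{dfn}

\begin{rmk}\label{rmk:types}
The following facts are read off from the definitions.
\begin{itemize}
\item[(i)] The map $\la\mapsto\la^\dagger$ interchanges quasiregular and
singular partitions. Distinct $\la,\nu\in\cI$ of equal size have
$c_\la(k)=c_\nu(k)$ exactly when $(\la_1-\la_2)+(\nu_1-\nu_2)=2k+2$, that is,
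when $\la$ is not regular and $\nu=\la^\dagger$.
\item[(ii)] $H_\la(k)=0$ exactly when $\la$ is quasiregular, and the zero is
then simple.
\item[(iii)] $P_\la^\kappa$ has at most a simple pole at $\kappa=k$, and has
none if $\la_1-\la_2\le k$.
\end{itemize}
\end{rmk}

Regard $\sP^d\otimes\sD^d$ as a space of differential operators. Restriction to
$\sP^d$ identifies it with $\End(\sP^d)$, and we call the inverse map
\[
\Capp_d:\End(\sP^d)\longrightarrow\sP^d\otimes\sD^d .
\]
For a degree-preserving operator $T$ on $\sP$ we abbreviate
$\Capp_d(T|_{\sP^d})$ to $\Capp_d(T)$. Given $\la\in\cI$, let $V_\la$ be the
generalized eigenspace of $C$ on $\sP^{|\la|}$ with eigenvalue $c_\la(k)$. Let
$\pi_\la$ be the spectral projection onto $V_\la$, and let
$\eta_\la:=(C-c_\la(k))\pi_\la$.

\begin{dfn}\label{dfn:D}
The \emph{Capelli operator} indexed by $\la\in\cI$ is
\[
D_\la:=\begin{cases}
\Capp_{|\la|}(\pi_\la)&\text{if $\la$ is regular or quasiregular},\\
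\Capp_{|\la|}(\eta_\la)&\text{if $\la$ is singular}.
\end{cases}
\]
Its \emph{eigenvalue polynomial} is the symmetric polynomial $f_\la(x,y)$ such
that $D_\la-f_\la(\mu^k)$ is nilpotent on $V_\mu$ for every $\mu\in\cI$.
\end{dfn}

These are the operators and polynomials of \cite{SSS}, where $V_\mu$ is listed
only for non-singular $\mu$ because $V_\mu=V_{\mu^\dagger}$ for singular $\mu$.
It is explained there that the $V_\mu$ are the indecomposable summands of $\sP$
and that the $D_\la$ form a basis of the invariant operators. We use neither
fact. The existence and uniqueness of $f_\la$ will come out of our proof.

\section{Main results}\label{sec:main}

Theorems \ref{A}--\ref{E} are due to Sahi, Salmasian and Serganova, and we keep
the letters of \cite{SSS}.

\begin{thmx}\label{A}
If $\la$ is regular, then $f_\la=P_\la^k/H_\la(k)$.
\end{thmx}

\begin{thmx}\label{B}
If $\la$ is singular, then
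\[
f_\la=\lim_{\kappa\to k}
\big(c_{\la^\dagger}(\kappa)-c_\la(\kappa)\big)F_{\la^\dagger}^\kappa
=\frac{4(\la_1-\la_2-k-1)}{H'_{\la^\dagger}(k)}\,P^k_{\la^\dagger}.
\]
\end{thmx}

\begin{thmx}\label{C}
If $\la$ is quasiregular, then
$f_\la=\lim_{\kappa\to k}\big(F_\la^\kappa+F_{\la^\dagger}^\kappa\big)$.
\end{thmx}

The central result of \cite{SSS} evaluates this last limit. Let $R_\la$, the
regular part of $P_\la^\kappa$, be the constant term of its Laurent expansion
at $\kappa=k$. For $\mu\in\cI(\la_1-\la_2)$ put
$\nu(\la,\mu):=(\la_1-\mu_1,\la_2+\mu_2)\in\cI$.

\begin{thmx}\label{D}
If $\la$ is quasiregular and $\ell:=k-\la_1+\la_2$, then
\[
f_\la=\frac{(\ell+1)!}{(\la_1-k-1)!\,(\la_1+\ell-k)!}
\Bigg(\frac{R_{\la^\dagger}}{(k+\ell+2)!}
+\sum_{\mu\in\cI(k-\ell)}M_{\la,\mu}R_{\nu(\la,\mu)}\Bigg),
\]
where
\begin{align*}
M_{\la,(0,0)}&:=\frac{(-1)^{\ell+1}}{(k-\ell)!\,(\ell+1)!^2}
\Bigg(1-\sum_{j=\la_1-k}^{\la_1+\ell-k}\frac{\ell+1}{j}\Bigg),\\
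M_{\la,\mu}&:=\frac{(-1)^{\ell+|\mu|}\binom{\mu_1}{\mu_2}(\ell+\mu_1)!}
{\mu_1\,(k-\ell-|\mu|)!\,\ell!\,(\ell+\mu_2+1)!\,(\ell+|\mu|)!}
\qquad(|\mu|>0).
\end{align*}
\end{thmx}

In \cite{SSS}, Theorem \ref{D} is reduced to the following identity, which is
then deduced from Dougall's summation. For us the identity is a by-product.

\begin{thmx}\label{E}
If $i,j\ge0$ and $i+j\le N$, then the derivative of
$z^{\ul{N-i}}z^{\ul{N-j}}/z^{\ul N}$ with respect to $z$ equals
\[
\sum_{q=0}^{\min\{i,j\}}\ \sum_{p=i+j-q}^{\min\{N-q,N-1\}}
\frac{(-1)^{N+p+q+1}(N-p)^{\ul q}\,i^{\ul q}\,j^{\ul q}\,
(N-i-j)^{\ul{N-p-q}}\,z^{\ul{p-i}}\,z^{\ul{p-j}}\,(z-p+q)}
{(N-p)\,q!\,z^{\ul{p+1}}\,(z-N+q)^{\ul q}} .
\]
\end{thmx}

(The sum in \cite{SSS} runs up to $q=j$; the extra terms contain the factor
$i^{\ul q}=0$.)

We derive Theorems \ref{A}--\ref{E} from two formulas. The first treats all
functions of the Casimir operator at once. Since $E$ commutes with
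$\Theta\Delta$, there is an algebra homomorphism $f\mapsto\widehat f$ from
$\C[x,y]^{S_2}$ to operators on $\sP$ with
\[
x+y\mapsto E-k-1,\qquad xy\mapsto\Theta\Delta .
\]
We will see in Lemma \ref{lem:eig} that $f$ is the eigenvalue polynomial of
$\widehat f$.

\begin{thmx}\label{F}
For every $\phi\in\C[w]$ and $d\ge0$, the limit
\[
f:=\lim_{\kappa\to k}\sum_{|\nu|=d}\phi\big(c_\nu(\kappa)\big)F_\nu^\kappa
\]
exists, and $\Capp_d(\phi(C))=\widehat f$.
\end{thmx}

The second formula changes the parameter of a Knop--Sahi polynomial.

\begin{thmx}\label{G}
Let $\la\in\cI$ and $N:=\la_1-\la_2$. If $\kappa,\kappa+h\notin\Z$, then
\[
P_\la^{\kappa+h}=\sum_{\mu\in\cI(N)}\binom h{\mu_1}\binom{\mu_1}{\mu_2}
\frac{(-1)^{\mu_2}\,N^{\ul{|\mu|}}}
{(\kappa+h+2-N)^{\ol{\mu_2}}\,(\kappa+1-N+\mu_1)^{\ol{\mu_2}}}\;
P^\kappa_{\nu(\la,\mu)} .
\]
\end{thmx}

Both come from one observation, Lemma \ref{lem:L}. It rewrites certain sums of
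the $F_\nu^\kappa$ in a form where $\kappa$ appears only in the upper entry of
a binomial coefficient. In that form there are no poles, which gives Theorem
\ref{F}, and the shift $\kappa\mapsto\kappa+h$ is an instance of \eqref{eq:V},
which gives Theorem \ref{G}.

\begin{rmk}
Several ingredients are borrowed. The passage from Theorem \ref{C} to Theorem
\ref{D} through $\partial P_\la^\kappa/\partial\kappa$ follows
\cite[Sec.~6]{SSS}. Interpolating in $C$ while deforming the dimension is an
idea of \cite[Sec.~8]{SSS}. The polynomials \eqref{eq:L} are, up to factorials,
the images of $(x+y)^{d-2q}(xy)^q$ under the dehomogenization map of
\cite[Sec.~6]{KS}. Parameter derivatives of classical orthogonal polynomials
are obtained from connection formulas in \cite{KoSch}, and we do the same here.
The top-degree part of Theorem \ref{G} is Gegenbauer's connection formula
\cite[Sec.~7.1]{AAR}. We do not know an earlier statement of the full formula;
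for other explicit two-variable formulas see \cite[Sec.~10]{Koo}.
\end{rmk}

\subsection*{The Deligne category}
Definition \ref{dfn:D} makes sense in $\Rep(O_t)$ for every $t\in\C$, as we
recall in Section \ref{sec:Deligne}. In that setting put $k:=-t/2$, and call
every partition regular if $k\notin\Z_{\ge0}$. The next statement contains
Theorems A$'$, B$'$ and C$'$ of \cite{SSS}.

\begin{thmx}\label{H}
Theorems \ref{A}--\ref{D} and \ref{F} hold in $\Rep(O_t)$ for every $t\in\C$.
\end{thmx}

\section{Interpolation and the operators
\texorpdfstring{$\Theta^q\Delta^q$}{}}\label{sec:interp}

The following lemma is the two-variable case of
\cite[Thm.~2.1, Cor.~2.3, Prop.~3.4]{KS}. We include the short argument.

\begin{lem}[Knop--Sahi]\label{lem:KS}
Let $\kappa\notin\Z$. Then $F_\la^\kappa(\mu^\kappa)=\delta_{\la,\mu}$ whenever
$|\mu|\le|\la|$. A symmetric polynomial of degree at most $d$ is determined by
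its values at the points $\mu^\kappa$, $\mu\in\cI(d)$.
\end{lem}

\begin{proof}
Put $a:=\kappa+1$. In \eqref{eq:P}, write
$a^{\ul{N-i}}=a^{\ul j}(a-j)^{\ul{N-i-j}}$ and sum over $i$ by \eqref{eq:V}:
\[
P_\la^\kappa=\binom aN^{-1}\sum_{j=0}^N\binom aj\binom a{N-j}\,
x^{\ul{\la_2}}\,y^{\ul{\la_2+j}}\,(x+a-\la_2-j)^{\ul{N-j}} .
\]
At $\mu^\kappa$ the $j$-th term vanishes unless $\mu_2\ge\la_2+j$ and
$\mu_1\ge\la_1$. If $|\mu|\le|\la|$, this forces $\mu=\la$ and $j=0$, and the
value is then $H_\la(\kappa)$. By triangularity, evaluation at the points
$\mu^\kappa$ maps the symmetric polynomials of degree at most $d$ onto
$\C^{\cI(d)}$. The two spaces have the same dimension.
\end{proof}

Let $U$ be the vector space with basis $u_q:=x^{\ul q}y^{\ul q}$, $q\ge0$. For
$d\ge0$ and $\kappa\in\C$, define a linear map
$L_d^\kappa:U\to\C[x,y]^{S_2}$ by
\begin{equation}\label{eq:L}
L_d^\kappa u_q:=u_q\binom{x+y+\kappa+1-2q}{d-2q}.
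\end{equation}

\begin{lem}\label{lem:L}
If $\kappa\notin\Z$ and $g\in U$, then
$L_d^\kappa g=\sum_{|\nu|=d}g(\nu^\kappa)F_\nu^\kappa$.
\end{lem}

\begin{proof}
Take $g=u_q$. Both sides are symmetric of degree at most $d$, so we compare
them at $\mu^\kappa$ for $|\mu|\le d$. The right side gives
$u_q(\mu^\kappa)\,\delta_{|\mu|,d}$, and the left side gives
$u_q(\mu^\kappa)\binom{|\mu|-2q}{d-2q}$. If $u_q(\mu^\kappa)\ne0$, then
$q\le\mu_2$. Hence $0\le|\mu|-2q\le d-2q$, and the binomial coefficient is
$\delta_{|\mu|,d}$.
\end{proof}

At $\kappa=k$, the map $L_d^\kappa$ computes $\Capp_d$.

\begin{lem}\label{lem:cap}
We have $\widehat{u_q}=\Theta^q\Delta^q$, and
$\Capp_d(\widehat g)=\widehat{L_d^kg}$ for all $g\in U$.
\end{lem}

\begin{proof}
By \eqref{eq:sl2}, $E\Theta=\Theta(E+2)$ and
$(\Theta\Delta)\Theta=\Theta(\Theta\Delta+E-k)$. Thus
\begin{equation}\label{eq:shift}
\widehat f\,\Theta=\Theta\,\widehat{f^+},\qquad
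\text{where } f^+(x,y):=f(x+1,y+1),
\end{equation}
holds for $f=x+y$ and $f=xy$, and hence for every symmetric $f$. Write
$u_{q+1}=f\cdot xy$, so that $f^+=u_q$. Then
$\widehat{u_{q+1}}=\widehat f\,\Theta\Delta=\Theta\,\widehat{u_q}\,\Delta$, and
the first claim follows by induction. The second claim now says that
\begin{equation}\label{eq:cap}
\Capp_d(\Theta^q\Delta^q)=\Theta^q\Delta^q\binom{E-2q}{d-2q}.
\end{equation}
Both sides vanish if $2q>d$. Otherwise put $p:=d-2q$. The operator $\binom Ep$
preserves degree and has order at most $p$, so it lies in
$\bigoplus_{j\le p}\sP^j\otimes\sD^j$. It kills $\sP^j$ for $j<p$, so it lies
in $\sP^p\otimes\sD^p$. The right side of \eqref{eq:cap} equals
$\Theta^q\binom Ep\Delta^q$, and therefore lies in $\sP^d\otimes\sD^d$. On
$\sP^d$ it acts as $\Theta^q\Delta^q$.
\end{proof}

Next put $\Omega^\kappa:=(x-y)^2-(\kappa+1)^2$. Then
$\Omega^\kappa(\nu^\kappa)=c_\nu(\kappa)$ and $\widehat{\Omega^k}=C$. From
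$4(x-j)(y-j)=(x+y-2j)^2-(x-y)^2$ we get
\begin{equation}\label{eq:newton}
u_q\equiv 4^{-q}\prod_{j=0}^{q-1}\big(c_{(d-j,j)}(\kappa)-\Omega^\kappa\big)
\pmod{x+y+\kappa+1-d},
\end{equation}
where $c_{(d-j,j)}$ is given by the same formula when $(d-j,j)$ is not a
partition. At $\kappa=k$ the modulus maps to $E-d$, which kills $\sP^d$.

\begin{lem}\label{lem:eig}
The product $\prod_{|\nu|=d}(C-c_\nu(k))$ kills $\sP^d$. For every $\mu\in\cI$
we have $V_\mu\neq0$ and $\eta_\mu^2=0$, and for every symmetric $f$,
\[
\widehat f\,\big|_{V_\mu}=f(\mu^k)+(\square f)(\mu^k)\,\eta_\mu,
\qquad\text{where }\square:=\frac{\partial_x-\partial_y}{4(x-y)} .
\]
In particular, $f$ is the unique eigenvalue polynomial of $\widehat f$.
\end{lem}

\begin{proof}
For $q=\lfloor d/2\rfloor+1$ the operator $\widehat{u_q}=\Theta^q\Delta^q$
kills $\sP^d$, so \eqref{eq:newton} gives the first claim. By Remark
\ref{rmk:types}(i) no factor of the product occurs more than twice, whence
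$\eta_\mu^2=0$. Write $f$ as a polynomial in $x+y$ and $\Omega^k$. In these
coordinates $\square=\partial/\partial\Omega^k$, and the displayed formula is
Taylor's.

As $m\ge1$, there is a non-zero isotropic even linear form $\xi$, and $\Delta$
kills its powers. By \eqref{eq:shift}, $C$ commutes with $\Theta$. Hence
$\Theta^{\mu_2}\xi^{\mu_1-\mu_2}\in V_\mu$, and this polynomial is non-zero on
the even part of $V$. Uniqueness follows, because the points $\mu^k$ are
Zariski dense in $\C^2$.
\end{proof}

\section{Proofs of Theorems \ref{F}, \ref{A}, \ref{B}, and \ref{C}}
\label{sec:ABC}

\subsection*{Proof of Theorem \ref{F}}
The right side of \eqref{eq:newton} is a polynomial of degree $q$ in
$\Omega^\kappa$, with coefficients in $\C[\kappa]$ and constant leading
coefficient. So there is a finite sum $g^\kappa=\sum_q\gamma_q(\kappa)u_q$,
with $\gamma_q\in\C[\kappa]$, such that
\[
g^\kappa\equiv\phi(\Omega^\kappa)\pmod{x+y+\kappa+1-d}.
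\]
Then $g^\kappa(\nu^\kappa)=\phi(c_\nu(\kappa))$ for $|\nu|=d$, and
$\widehat{g^k}$ acts on $\sP^d$ as $\phi(C)$. By Lemma \ref{lem:L}, the sum in
the theorem is $L_d^\kappa g^\kappa$. This is polynomial in $\kappa$, so it
tends to $L_d^kg^k$. Lemma \ref{lem:cap} finishes the proof. \qed

\subsection*{Proof of Theorems \ref{A}, \ref{B}, and \ref{C}}
Put $d:=|\la|$, $c:=c_\la(k)$ and $\eps:=\kappa-k$. Fix an integer $K\ge2$
larger than the order of the pole at $\kappa=k$ of every $F_\nu^\kappa$ with
$|\nu|=d$. Choose $\phi\in\C[w]$ that is congruent to $1$ modulo $(w-c)^K$, and
to $0$ modulo $(w-c_\nu(k))^K$ whenever $|\nu|=d$ and $c_\nu(k)\neq c$.

By Lemma \ref{lem:eig}, $\phi(C)=\pi_\la$ on $\sP^d$. Also
$\phi(c_\nu(\kappa))$ is $1+O(\eps^K)$ if $c_\nu(k)=c$, and is $O(\eps^K)$
otherwise. The error terms do not affect the limit in Theorem \ref{F}. By
Remark \ref{rmk:types}(i), the eigenvalue polynomial of $\Capp_d(\pi_\la)$ is
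therefore
\begin{equation}\label{eq:proj}
\lim_{\kappa\to k}F_\la^\kappa\quad\text{if $\la$ is regular},\qquad
\lim_{\kappa\to k}\big(F_\la^\kappa+F_{\la^\dagger}^\kappa\big)
\quad\text{otherwise}.
\end{equation}
This is Theorem \ref{C}. It is also Theorem \ref{A}, since $H_\la(k)\ne0$ for
regular $\la$.

For singular $\la$, the same argument with $(w-c)\phi(w)$ in place of $\phi(w)$
gives
\[
f_\la=\lim_{\kappa\to k}\Big[\big(c_\la(\kappa)-c\big)
\big(F_\la^\kappa+F_{\la^\dagger}^\kappa\big)
+\big(c_{\la^\dagger}(\kappa)-c_\la(\kappa)\big)F_{\la^\dagger}^\kappa\Big].
\]
The first summand tends to $0$, because the second limit in \eqref{eq:proj}
exists. Since
$c_{\la^\dagger}(\kappa)-c_\la(\kappa)=4(\la_1-\la_2-k-1)\eps$, Theorem \ref{B}
follows from Remark \ref{rmk:types}(ii) and (iii). \qed

\section{Proofs of Theorems \ref{G}, \ref{D}, and \ref{E}}\label{sec:D}

\subsection*{Proof of Theorem \ref{G}}
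By \eqref{eq:P},
$P^\kappa_{(\nu_1+j,\nu_2+j)}(x,y)=u_j\,P_\nu^\kappa(x-j,y-j)$, so we may
assume that $\la=(N,0)$. Put
\[
\sigma:=\kappa+h+2-N,\qquad
g:=\sum_{j=0}^N\frac{u_j}{j!\,\sigma^{\ol j}}\in U .
\]
For an integer $0\le q\le N$, identity \eqref{eq:V} gives
\begin{equation}\label{eq:g}
g(x,q)=\frac1{\sigma^{\ol q}}\sum_{j=0}^q\binom qj x^{\ul j}\,
(\sigma+q-1)^{\ul{q-j}}=\frac{(x+\sigma+q-1)^{\ul q}}{\sigma^{\ol q}} .
\end{equation}
For $\nu=(N-q,q)$ this yields
$g(\nu^{\kappa+h})=0^{\ul q}/\sigma^{\ol q}=\delta_{q,0}$. Hence
$L_N^{\kappa+h}g=P_{(N,0)}^{\kappa+h}/N!$ by Lemma \ref{lem:L}.

On the other hand, \eqref{eq:V} and \eqref{eq:L} show that
$L_N^{\kappa+h}=\sum_{r=0}^N\binom hr L_{N-r}^\kappa$. Applying Lemma
\ref{lem:L} to each term, we obtain
\[
P_{(N,0)}^{\kappa+h}
=N!\sum_{\nu\in\cI(N)}\binom h{N-|\nu|}\,g(\nu^\kappa)\,
\frac{P_\nu^\kappa}{H_\nu(\kappa)} .
\]
Write $\nu=(N-\mu_1,\mu_2)$. As $\nu$ runs over $\cI(N)$, so does $\mu$. By
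\eqref{eq:g} and the definition of $H_\nu$,
\begin{gather*}
\binom h{N-|\nu|}g(\nu^\kappa)
=\binom h{\mu_1-\mu_2}\frac{(h-\mu_1+\mu_2)^{\ul{\mu_2}}}{\sigma^{\ol{\mu_2}}}
=\frac{h^{\ul{\mu_1}}}{(\mu_1-\mu_2)!\,\sigma^{\ol{\mu_2}}},\\
H_\nu(\kappa)=(-1)^{\mu_2}(N-|\mu|)!\,\mu_2!\,
(\kappa+1-N+\mu_1)^{\ol{\mu_2}} .
\end{gather*}
These give the stated coefficients. \qed

\medskip
We now differentiate Theorem \ref{G} at $h=0$. The term $\mu=(0,0)$ does not
depend on $h$. In the other terms
$\binom h{\mu_1}=(-1)^{\mu_1-1}h/\mu_1+O(h^2)$. Thus, as rational functions of
$\kappa$,
\begin{equation}\label{eq:der}
\frac{\partial P_\la^\kappa}{\partial\kappa}
=\sum_{\substack{\mu\in\cI(N)\\|\mu|>0}}
\frac{(-1)^{|\mu|+1}\binom{\mu_1}{\mu_2}N^{\ul{|\mu|}}}
{\mu_1\,(\kappa+2-N)^{\ol{\mu_2}}\,(\kappa+1-N+\mu_1)^{\ol{\mu_2}}}\;
P^\kappa_{\nu(\la,\mu)} .
\end{equation}

\subsection*{Proof of Theorem \ref{D}}
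Put $e:=\la_1-k-1$, $N:=k-\ell$ and $\eps:=\kappa-k$. Then
$\la=(e+k+1,e+\ell+1)$ and $\la^\dagger=(e+k+\ell+2,e)$, so that
\begin{align*}
H_{\la^\dagger}(\kappa)&=(k+\ell+2)!\,e!\,(e+\ell+1-\eps)^{\ul e},\\
H_\la(\kappa)&=N!\,(e+\ell+1)!\,(e-\eps)^{\ul{e+\ell+1}} .
\end{align*}
The ratio of the two falling factorials is
\[
\frac{(e+\ell+1-\eps)^{\ul{\ell+1}}}{(\ell+1-\eps)^{\ul{2\ell+2}}}
=\frac{\prod_{j=e+1}^{e+\ell+1}(j-\eps)}
{-\eps\,(\ell+1-\eps)\prod_{j=1}^\ell(\eps^2-j^2)} .
\]
Therefore
$H_{\la^\dagger}(\kappa)/H_\la(\kappa)
=(k+\ell+2)!\,A\,\big(\eps^{-1}+S+O(\eps)\big)$, where
\[
A:=\frac{(-1)^{\ell+1}}{N!\,\ell!\,(\ell+1)!},\qquad
S:=\frac1{\ell+1}-\sum_{j=e+1}^{e+\ell+1}\frac1j .
\]
By Theorem \ref{C},
$P_{\la^\dagger}^\kappa
+\big(H_{\la^\dagger}(\kappa)/H_\la(\kappa)\big)P_\la^\kappa$
tends to $H_{\la^\dagger}(k)f_\la$ as $\eps\to0$. Take the constant term in
$\eps$ and divide by $(k+\ell+2)!$:
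\[
\frac{e!\,(e+\ell+1)!}{(\ell+1)!}\,f_\la
=\frac{R_{\la^\dagger}}{(k+\ell+2)!}+AS\,P_\la^k
+A\,\frac{\partial P_\la^\kappa}{\partial\kappa}\bigg|_{\kappa=k}.
\]
Here $AS=M_{\la,(0,0)}$. By Remark \ref{rmk:types}(iii), each
$P^\kappa_{\nu(\la,\mu)}$ has no pole at $\kappa=k$, and so takes the value
$R_{\nu(\la,\mu)}$ there. At $\kappa=k$ the rising factorials in \eqref{eq:der}
are
\[
(\ell+2)^{\ol{\mu_2}}=\frac{(\ell+\mu_2+1)!}{(\ell+1)!},\qquad
(\ell+1+\mu_1)^{\ol{\mu_2}}=\frac{(\ell+|\mu|)!}{(\ell+\mu_1)!}.
\]
Hence $A$ times the coefficient indexed by $\mu$ in \eqref{eq:der} is
$M_{\la,\mu}$. \qed

\subsection*{Proof of Theorem \ref{E}}
In \eqref{eq:der} take $\la=(N,0)$, and write $z:=\kappa+1$ and
$\mu=(N-p,q)$. The coefficient of $P^\kappa_{(p,q)}$ on the right is
\[
\frac{(-1)^{N+p+q+1}\,(N-p)^{\ul q}\,N!}
{(N-p)\,q!\,(p-q)!\,(z-N+q)^{\ul q}\,(z-p)^{\ol q}} ,
\]
where $q\le p\le\min\{N-q,N-1\}$. By \eqref{eq:P}, the coefficient of
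$x^{\ul i}y^{\ul j}$ in $P^\kappa_{(p,q)}$ is
\[
\frac{(p-q)!\,z^{\ul{p-i}}\,z^{\ul{p-j}}}
{(i-q)!\,(j-q)!\,(p+q-i-j)!\,z^{\ul{p-q}}}
\]
if $q\le\min\{i,j\}$ and $p\ge i+j-q$, and is zero otherwise. Compare the
coefficients of $x^{\ul i}y^{\ul j}$ in \eqref{eq:der}, multiply by
$i!\,j!\,(N-i-j)!/N!$, and use
$z^{\ul{p-q}}\,(z-p+q)\,(z-p)^{\ol q}=z^{\ul{p+1}}$. \qed

\section{Capelli operators in \texorpdfstring{$\Rep(O_t)$}{Rep(Ot)}}
\label{sec:Deligne}

Let $\mathsf V$ be the generating object of $\Rep(O_t)$, with evaluation
$\mathrm{ev}:\mathsf V^{\otimes2}\to\mathbf 1$ and coevaluation
$\iota:\mathbf 1\to\mathsf V^{\otimes2}$. By the construction of the category
\cite[Sec.~9]{Del}, the Brauer diagrams form a basis of
$\End(\mathsf V^{\otimes r})$. Let $\sP^r$ now denote the image of the
symmetrizer $s_r\in\End(\mathsf V^{\otimes r})$. On $\sP^r$ we have $E=r$ and
\[
\Theta=\tfrac12\,s_{r+2}(\iota\otimes1)s_r,\qquad
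\Delta=\binom r2\,s_{r-2}(\mathrm{ev}\otimes1)s_r .
\]
Thus $\Delta$ is the sum of the contractions over all pairs of tensor factors.
In $\Delta\Theta$ the contracted pair contains two, one or none of the legs of
$\iota$. These cases contribute $t/2$, $r$ and $\Theta\Delta$ respectively. So
the commutation relations \eqref{eq:sl2} hold with $k=-t/2$. As in \cite{SSS},
$C$ is defined by the last formula in \eqref{eq:sl2}.

An element $T$ of
$\End(\sP^d)\cong\Hom(\mathbf 1,\sP^d\otimes(\sP^d)^*)$ is a differential
operator of order $d$, which acts on $\sP^r$ by
\[
\Capp_d(T):=\binom rd\,s_r\big(T\otimes1^{\otimes(r-d)}\big)s_r
\]
for $r\ge d$, and by zero for $r<d$. The spectral projections $\pi_\la$ are
taken in the finite-dimensional algebra generated by $C|_{\sP^{|\la|}}$, and
$V_\la$ is the image of $\pi_\la$. Definition \ref{dfn:D} then gives the
categorical Capelli operators of \cite[Sec.~8]{SSS} and their eigenvalue
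polynomials.

\subsection*{Proof of Theorem \ref{H}}
If $k\notin\Z_{\ge0}$, then no $H_\la$ vanishes at $k$, and the numbers
$c_\nu(k)$ with $|\nu|=d$ are distinct. Indeed, for distinct $\la,\nu$ of equal
size, $(\la_1-\la_2)+(\nu_1-\nu_2)$ is a positive even integer. This replaces
Remark \ref{rmk:types} for such $k$.

Apart from \eqref{eq:sl2} and the grading, Sections
\ref{sec:interp}--\ref{sec:D} used the superspace $V$ twice: to prove
\eqref{eq:cap}, and to show that $V_\mu\ne0$. In the category both facts follow
from the formula
\[
\Theta^q\Delta^q\big|_{\sP^r}
=4^{-q}\,r^{\ul{2q}}\;
s_r\big((\iota\circ\mathrm{ev})^{\otimes q}\otimes1^{\otimes(r-2q)}\big)s_r
\qquad(2q\le r),
\]
which holds because $s_r$ absorbs the smaller symmetrizers. First, it reduces
\eqref{eq:cap} to
\[
\binom rd d^{\ul{2q}}=r^{\ul{2q}}\binom{r-2q}{d-2q}.
\]
Second, it shows that $\Theta^q\Delta^q|_{\sP^r}$ is a non-zero combination of
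Brauer diagrams with exactly $q$ cups. These morphisms, for $0\le q\le r/2$,
are therefore linearly independent. By \eqref{eq:newton}, the minimal
polynomial of $C$ on $\sP^r$ has degree greater than $\lfloor r/2\rfloor$, so
it is all of $\prod_{|\mu|=r}(w-c_\mu(k))$. Hence every $V_\mu$ is non-zero.
\qed

\end{document}
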